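\documentclass[a4paper,10pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Three monomials prevent an equipartition in $\mathbb{R}^4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Sober\'on's theorem that some smooth strictly positive density in $\rr^4$ cannot be cut into $16$ equal parts by four affine hyperplanes. Our density is a Gaussian perturbed by a harmonic polynomial made of three monomials in two complex variables and their conjugates. An equipartition would produce a nearly real number whose square is too negative. The proof needs no case analysis, no implicit function theorem, and no computer. The density is also symmetric about a $2$-plane, so that symmetry does not guarantee an equipartition.
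\end{abstract}

\maketitle

\section{Introduction}

A mass partition problem asks whether measures can be shared evenly by cuts of a prescribed shape. The model result is the ham sandwich theorem, in which one hyperplane halves $d$ measures in $\rr^d$; see \cite{RS22} for a survey. Here there is one measure and there are several hyperplanes. We say that $k$ affine hyperplanes \emph{equipartition} a probability density on $\rr^d$ if each of the $2^k$ regions obtained by choosing a side of every hyperplane has measure $2^{-k}$.

In 1960, Gr\"unbaum asked whether an equipartition by $d$ hyperplanes always exists in $\rr^d$ \cite{Gru60}. The answer is yes for $d\le 3$, by work of Hadwiger \cite{Had66}, and no for $d\ge5$, by work of Avis \cite{Avi84}. For $d=4$ there are $16$ parameters and only $15$ equations, so a dimension count gives no counterexample. Blagojevi\'c, Frick, Haase, and Ziegler review the topological attempts on this case \cite{BFHZ18}. Sober\'on settled it in 2026, and our purpose is to give a simpler proof of his result.

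\begin{theorem}[Sober\'on \cite{Sob26}]\label{thm:main}
There is a smooth, strictly positive probability density on $\rr^4$ that no four affine hyperplanes equipartition.
\end{theorem}

In $\rr^5$, four hyperplanes always suffice \cite{BFHZ16}, so five is the least dimension with this property. Ramos' conjecture \cite{Ram96} had predicted four. Counterexamples to that conjecture for two hyperplanes have since been given by Frick \cite{Fri26}.

Our density has an additional feature: it is invariant under the reflection in a $2$-dimensional plane. \v{Z}ivaljevi\'c stated that this symmetry forces an equipartition \cite{Ziv08}, and a gap in his proof was pointed out in \cite{BFHZ18}. The example shows that the statement itself fails (see Section~\ref{sec:remarks}).

\subsection{Main ideas}

Identify $\rr^4$ with $\cc^2$ and write its points as $x=(z,w)$. Orthogonality always refers to the real inner product $\re(z\bar z'+w\bar w')$. For $\delta>0$, let
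\[
P=f+g,\qquad f=\re\bigl(z^4w+\delta^2\,\bar z^2w^3\bigr),\qquad g=\im\bigl(z^3\bar w\bigr).
\]
The polynomial $P$ is harmonic, because $\Delta=4(\partial_z\partial_{\bar z}+\partial_w\partial_{\bar w})$ and no monomial contains a variable together with its conjugate. The density is
\begin{equation}\label{eq:density}
\rho_\eps=\varphi+\eps\psi,\qquad \varphi(x)=(2\pi)^{-2}e^{-|x|^2/2},\qquad \psi(x)=P(x)\,e^{-|x|^2}.
\end{equation}
It is real analytic, and it is strictly positive for small $\eps>0$ since $\psi/\varphi$ is bounded. It has total mass $1$, since $P(0)=0$ and the mean value property give $\int\psi=0$.

For an orthonormal basis $Q=(q_1,q_2,q_3,q_4)\in O(4)$, let
\[
D_Q=\partial_{q_1}\partial_{q_2}\partial_{q_3}\partial_{q_4}
\]
be the product of the four directional derivatives. The algebraic fact behind the example is the following.

\begin{theorem}\label{thm:poly}
If $\delta>0$ is small enough, then there is no $Q\in O(4)$ for which $D_QP$ is the zero polynomial.
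\end{theorem}

Section~\ref{sec:reduction} deduces Theorem~\ref{thm:main} from Theorem~\ref{thm:poly}, and Section~\ref{sec:poly} proves Theorem~\ref{thm:poly}. We use no result of \cite{Sob26}, but the overall plan is taken from there. Sober\'on perturbs a Gaussian by a polynomial, isolates five Walsh coefficients on $O(4)$, and evaluates them by parity. The idea of starting from a degenerate system and removing its zeros with a small extra term is also his.

The difference is in the algebra. Sober\'on works with a cubic and a quartic. His computer-free proof determines the zeros of the degenerate system in four cases, passes to exponential coordinates on $SO(4)$, and eliminates four of the six variables with the implicit function theorem. We replace the cubic by a \emph{harmonic quintic}. The five conditions then merge into the single identity $D_QP=0$, which can be differentiated with respect to $z$ and $w$. For our $P$ this gives three equations. They control the product, the difference, and the sum of two complex numbers $a$ and $b$, in a way that violates $(a+b)^2=4ab+(a-b)^2$. We also shorten the reduction, by using an affine change of variables in place of the implicit function theorem.

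\section{Reduction to Theorem \ref{thm:poly}}\label{sec:reduction}

Given $Q\in O(4)$, we write $x_i=\langle x,q_i\rangle$ for the coordinates in the basis $Q$. We test for equipartitions by integrating against products of signs, as in \cite{Sim15,Sob26}.

\begin{definition}
For $I\subseteq\{1,2,3,4\}$, put $s_I(x)=\prod_{i\in I}\sgn x_i$. The corresponding \emph{Walsh coefficient} of $\psi$ is
\[
W_I(Q)=\int_{\rr^4}s_I(x)\,\psi(x)\,dx.
\]
\end{definition}

We use the following parity rule twice. The integral of $s_I$ times a monomial times a radial Gaussian is zero unless the monomial is odd in $x_i$ for every $i\in I$ and even in the other variables.

\begin{lemma}\label{lem:walsh}
If $W_I(Q)=0$ for the five sets $I$ with $|I|\ge3$, then $D_QP=0$.
\end{lemma}

\begin{proof}
All monomials of $P$ have degree four or five. Those that involve every variable add up to
\[
x_1x_2x_3x_4\,(c_0+c_1x_1+c_2x_2+c_3x_3+c_4x_4)
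\]
for some real $c_0,\dots,c_4$, and $D_Q$ annihilates the others. So it is enough to show that each $c_i$ is zero. The integrals over $\rr$ of $1$, $|t|$, $t^2$, $|t|^3$ against $e^{-t^2}$ are $\sqrt\pi$, $1$, $\sqrt\pi/2$, $1$, respectively. By parity, $W_{\{1,2,3,4\}}(Q)=c_0$, so $c_0=0$.

The part of $P$ that contributes to $W_{\{1,2,3\}}(Q)$ has the form
\[
x_1x_2x_3\,(b_1x_1^2+b_2x_2^2+b_3x_3^2+c_4x_4^2).
\]
The coefficient of $x_1x_2x_3$ in $\Delta P$ is $6(b_1+b_2+b_3)+2c_4$, and it vanishes because $P$ is harmonic. Therefore
\[
W_{\{1,2,3\}}(Q)=\sqrt\pi\Bigl(b_1+b_2+b_3+\frac{c_4}{2}\Bigr)=\frac{\sqrt\pi}{6}\,c_4 .
\]
Thus $c_4=0$. The other three triples give $c_1=c_2=c_3=0$ in the same way.
\end{proof}

\subsection{The perturbation argument}

\begin{proof}[Proof of Theorem \ref{thm:main} from Theorem \ref{thm:poly}]
Fix $\delta$ as in Theorem~\ref{thm:poly}. By Lemma~\ref{lem:walsh}, the five continuous functions $W_I$ with $|I|\ge3$ have no common zero on the compact space $O(4)$. Hence there is $m>0$ such that
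\begin{equation}\label{eq:gap}
\max_{|I|\ge3}|W_I(Q)|\ge m\qquad\text{for every }Q\in O(4).
\end{equation}
Let $\eps>0$ be small, and suppose that the four hyperplanes $\langle u_i,x\rangle=t_i$, with $|u_i|=1$, equipartition $\rho_\eps$. In this proof the implied constants depend only on $P$.

We first show that the hyperplanes are close to the coordinate hyperplanes of an orthonormal basis. The densities $\rho_\eps$ and $\varphi$ give every measurable set the same mass up to $\eps\int|\psi|$. So the half-space $\langle u_i,x\rangle>t_i$ has Gaussian measure $\frac12+O(\eps)$, which forces $t_i=O(\eps)$. Replacing $t_i$ by $0$ then changes this half-space by a slab of Gaussian measure $O(\eps)$. Consequently, for $i\ne j$, the wedge $\{\langle u_i,x\rangle>0,\ \langle u_j,x\rangle>0\}$ has Gaussian measure $\frac14+O(\eps)$. This measure equals $(\pi-\theta)/(2\pi)$, where $\theta$ is the angle between $u_i$ and $u_j$. Thus $\langle u_i,u_j\rangle=O(\eps)$, and the Gram--Schmidt process gives $Q\in O(4)$ with $q_i=u_i+O(\eps)$.

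We now work in the coordinates of $Q$. The coefficients of the affine map $x\mapsto(\langle u_i,x\rangle-t_i)_{i=1}^4$ are within $O(\eps)$ of those of the identity. It therefore has an inverse $x\mapsto x+v(x)$, where $v$ is affine with coefficients $O(\eps)$. This inverse has constant Jacobian, and it sends the $16$ coordinate orthants to the $16$ regions of the equipartition. So $\rho_\eps(x+v(x))$ has the same integral over every orthant, and
\begin{equation}\label{eq:orthants}
\int_{\rr^4}s_I(x)\,\rho_\eps(x+v(x))\,dx=0\qquad\text{for }I\neq\emptyset.
\end{equation}

Taylor's theorem, with $\nabla\varphi(x)=-x\varphi(x)$, gives
\begin{equation}\label{eq:taylor}
\rho_\eps(x+v(x))=\bigl(1-\langle x,v(x)\rangle\bigr)\varphi(x)+\eps\psi(x)+O\bigl(\eps^2(1+|x|)^2e^{-|x|^2/8}\bigr).
\end{equation}
To check the error term, note that $|v(x)|=O(\eps(1+|x|))$. For small $\eps$, every point $y$ on the segment from $x$ to $x+v(x)$ therefore has $|y|^2\ge\frac12|x|^2-1$. The second derivatives of $\varphi$ and the first derivatives of $\psi$ at such a point are $O(e^{-|y|^2/4})=O(e^{-|x|^2/8})$.

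Substitute \eqref{eq:taylor} into \eqref{eq:orthants} with $|I|\ge3$. The polynomial $1-\langle x,v(x)\rangle$ has degree at most two, so by parity it contributes nothing. What remains is $\eps W_I(Q)=O(\eps^2)$. This contradicts \eqref{eq:gap} once $\eps$ is small enough.
\end{proof}

\section{Proof of Theorem \ref{thm:poly}}\label{sec:poly}

Let $0<\delta<1$, and suppose that $DP=0$, where $D=D_Q$ for some $Q\in O(4)$. In this section all implied constants are absolute.

Since $Df$ is a linear form and $Dg$ is a constant, both vanish. The operator $D$ has constant real coefficients, so it commutes with $\partial_w$, $\partial_z$, and $\im$. From $2f=z^4w+\bar z^4\bar w+\delta^2(\bar z^2w^3+z^2\bar w^3)$ we obtain
\[
2\,\partial_wf=z^4+3\delta^2\bar z^2w^2,\qquad \partial_zf=2z^3w+\delta^2z\bar w^3 .
\]
Hence
\begin{align}
D(z^4)&=-3\delta^2D(\bar z^2w^2),\label{eq:A}\\
2D(z^3w)&=-\delta^2D(z\bar w^3),\label{eq:B}\\
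\im D(z^3\bar w)&=0.\label{eq:C}
\end{align}

Write $q_j=(z_j,w_j)$. The columns and the rows of an orthogonal matrix are unit vectors, so
\begin{equation}\label{eq:norms}
|z_j|^2+|w_j|^2=1\quad\text{for each }j,\qquad |z_1|^2+|z_2|^2+|z_3|^2+|z_4|^2=2.
\end{equation}
For real-linear maps $\ell_1,\dots,\ell_4\colon\rr^4\to\cc$, the product rule gives
\begin{equation}\label{eq:product-rule}
D(\ell_1\ell_2\ell_3\ell_4)=\sum_{\sigma\in S_4}\ell_1(q_{\sigma(1)})\,\ell_2(q_{\sigma(2)})\,\ell_3(q_{\sigma(3)})\,\ell_4(q_{\sigma(4)}).
\end{equation}
In particular, the right sides of \eqref{eq:A} and \eqref{eq:B} are $O(\delta^2)$. For the left sides we have $D(z^4)=24z_1z_2z_3z_4$ and
\begin{equation}\label{eq:z3w}
D(z^3w)=6z_1z_2(z_3w_4+z_4w_3)+6z_3z_4(z_1w_2+z_2w_1).
\end{equation}
The same formula with $\bar w_j$ in place of $w_j$ gives $D(z^3\bar w)$.

\subsection{The position of the basis}

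Reordering the basis does not change $D$, so we may assume $|z_1|\ge|z_2|\ge|z_3|\ge|z_4|$. Then \eqref{eq:norms} gives
\[
|z_1z_2|\ge|z_2|^2\ge\tfrac13\qquad\text{and}\qquad |w_4|^2\ge\tfrac12 .
\]
Dividing by $z_1z_2$, first in \eqref{eq:A} and then in \eqref{eq:B} and \eqref{eq:z3w}, we find
\begin{equation}\label{eq:small}
z_3z_4=O(\delta^2),\qquad z_3w_4+z_4w_3=O(\delta^2).
\end{equation}
The first estimate gives $z_4=O(\delta)$, and the second then gives $z_3=O(\delta)$. By \eqref{eq:norms}, $|w_1|^2+|w_2|^2=|z_3|^2+|z_4|^2$. Therefore
\begin{equation}\label{eq:position}
z_3,\ z_4,\ w_1,\ w_2=O(\delta),\qquad |z_1z_2w_3w_4|^2=1+O(\delta^2).
\end{equation}

\subsection{A negative square}

Set
\[
a=z_1z_2z_3\bar w_4,\qquad b=z_1z_2z_4\bar w_3 .
\]

\emph{The product.} By \eqref{eq:product-rule}, $D(\bar z^2w^2)$ is $4\bar z_1\bar z_2w_3w_4$ plus terms that contain $w_1$ or $w_2$. So \eqref{eq:A} and \eqref{eq:position} give
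\[
24z_1z_2z_3z_4=-12\delta^2\,\bar z_1\bar z_2w_3w_4+O(\delta^3).
\]
Multiplying by $z_1z_2\bar w_3\bar w_4/6$ and using \eqref{eq:position} again, we get
\begin{equation}\label{eq:prod}
4ab=-2\delta^2+O(\delta^3).
\end{equation}

\emph{The difference.} Since $q_3\perp q_4$, we have $w_3\bar w_4+\bar w_3w_4=-2\re(z_3\bar z_4)=O(\delta^2)$. Together with \eqref{eq:small}, this shows that
\[
w_4(z_3\bar w_4-z_4\bar w_3)=\bar w_4(z_3w_4+z_4w_3)-z_4(w_3\bar w_4+\bar w_3w_4)=O(\delta^2).
\]
Multiplying by $z_1z_2/w_4$, we get
\begin{equation}\label{eq:diff}
a-b=O(\delta^2).
\end{equation}

\emph{The sum.} By \eqref{eq:small} and the version of \eqref{eq:z3w} for $\bar w$, we have $D(z^3\bar w)=6(a+b)+O(\delta^2)$. So \eqref{eq:C} gives
\begin{equation}\label{eq:sum}
\im(a+b)=O(\delta^2).
\end{equation}

By \eqref{eq:prod} and \eqref{eq:diff},
\[
(a+b)^2=4ab+(a-b)^2=-2\delta^2+O(\delta^3).
\]
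On the other hand, the real part of $(a+b)^2$ is at least $-(\im(a+b))^2$, which is $O(\delta^4)$ by \eqref{eq:sum}. Thus $2\delta^2\le C\delta^3$ for an absolute constant $C$. This is false for small $\delta$, and Theorem~\ref{thm:poly} follows. \qed

\section{Remarks}\label{sec:remarks}

Each monomial in $P$ has one job. The term $z^4w$ pushes two basis vectors towards each of the planes $z=0$ and $w=0$, and makes $a$ and $b$ nearly equal. The term $z^3\bar w$ makes their common value nearly real. The term $\delta^2\bar z^2w^3$ makes its square negative. This last term cannot be dropped: for $\delta=0$, every orthonormal basis with two vectors in the plane $z=0$ satisfies $D_QP=0$.

Finally, we verify the symmetry mentioned in the introduction. The map $(z,w)\mapsto(-\bar z,\bar w)$ is the identity on the $2$-plane $L=i\rr\times\rr$ and minus the identity on $L^\perp$. It sends $z^4w$ and $\bar z^2w^3$ to their conjugates, and it sends $z^3\bar w$ to minus its conjugate. It therefore preserves $f$, $g$, and the density \eqref{eq:density}. So Theorem~\ref{thm:main} holds even among real analytic densities with a $2$-plane of symmetry.

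\subsection*{Disclosure of use of AI}

This note was written by Claude, an AI model, which also found the polynomial $P$ and the proof given here. No step relies on a computer calculation.

\end{document}
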